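\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Asymptotic stability and sharp decay without the Shizuta--Kawashima condition on almost every torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The small data theory of partially dissipative hyperbolic and hyperbolic-parabolic systems rests on the Shizuta--Kawashima condition, which requires every nonzero frequency to be damped. It is a long-standing problem to decide which systems remain nonlinearly stable when this condition fails. We solve the periodic problem for stability with a polynomial rate. For a general symmetric quasilinear system, a constant state is stable in this sense on almost every flat torus if and only if {\it at least one} frequency is damped. On a given torus, it is stable if and only if the frequency lattice satisfies an explicit Diophantine condition. We determine the {\it sharp} decay exponent, which on almost every torus is the volume exponent of a rational function computed from the linearized system. Our regularity requirement is optimal for the class, up to an additive constant depending only on the dimension. The proof builds on the frequency splitting argument of Xie, Jiu and Liu for the MHD equations. As a consequence, the 3D compressible Euler equations with Coriolis force have global small solutions for almost every rotation axis as soon as the temperature alone is damped. Also, the Maxwellians of any discrete Boltzmann model in which all velocities collide are stable on almost every torus.
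\end{abstract}

\noindent{\bf MSC(2020):} 35L60, 35B35, 35B40, 35Q31, 35Q20, 11J83.

\noindent{\bf Keywords:} Partially dissipative systems, Shizuta--Kawashima condition, Diophantine condition, global existence, decay estimates.

\section{Introduction}

We consider small periodic solutions $V(t,x)\in\R^N$, $x\in\R^n$, $n\ge2$, of
\begin{equation}\label{sys}
A^0(V)\partial_tV+\sum_{j=1}^nA^j(V)\partial_jV+\Gamma^*\big(B(V)\Gamma V\big)=q(V)+h(V,\nabla V),\qquad V(0)=V_0 .
\end{equation}
The coefficients are real and smooth near $V=0$. The operator $\Gamma=\sum_j\Gamma^j\partial_j$ has constant real rectangular coefficients and may vanish. Its formal adjoint is $\Gamma^*$, and we write $\Gamma(\xi)=\sum_j\xi_j\Gamma^j$. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] $A^0,\dots,A^n$ are symmetric, $A^0(0)=I$, $q(0)=0$ and $q'(0)+q'(0)^T\le0$. For some $c_0\in(0,1]$,
\[
\re\br{B(0)\Gamma(\xi)w,\Gamma(\xi)w}\ge c_0|\Gamma(\xi)w|^2\qquad(\xi\in\R^n,\ w\in\C^N).
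\]
\item[(H2)] $h=h_1(V)[\Gamma V,\Gamma V]+\Xi\,h_2(V)[\nabla V,\nabla V]$. Here $h_1(V),h_2(V)$ are bilinear maps, and $\Xi$ is a constant matrix with $|\xi||\Xi^Tw|\le C|\Gamma(\xi)w|$.
\item[(H3)] Let $Y\subset\R^N$ be the real form of the span of the eigenvectors of $q'(0)$ with eigenvalues in $\ii\R$, and let $\Pi$ be the orthogonal projection onto $Y$. There is a smooth $Y$-valued map $\pi(V)=\Pi V+O(|V|^2)$ such that smooth periodic solutions preserve the condition $\int\pi(V)\dd x=0$. Data satisfying this condition are called {\it admissible}.
\end{enumerate}

The form \eqref{sys} contains entropy dissipative balance laws, written in entropy variables with $\Gamma=0$ \cite{HN,Yong}. It contains the hyperbolic-parabolic normal form of \cite{KS}, where $\Gamma V$ is the gradient of the parabolic unknowns and $\Xi$ is the projection onto them. It also allows rotation, and viscosities that act only in some directions. The condition $A^0(0)=I$ is a normalization. In applications $\pi$ lists conserved densities, and admissibility says that $V_0$ has the same mass, momentum and energy as the equilibrium.

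The linearized system is $\partial_t\widehat V=M(\xi)\widehat V$, where
\[
M(\xi)=-\ii\sum_j\xi_jA^j(0)-\Gamma(\xi)^TB(0)\Gamma(\xi)+q'(0),\qquad M(\xi)+M(\xi)^*\le0 .
\]
The set of undamped frequencies is
\[
\Sigma=\{\xi\in\R^n:\ M(\xi)\text{ has an eigenvalue in }\ii\R\}.
\]
The Shizuta--Kawashima condition \cite{Kaw,SK}, (SK) for short, says that $\Sigma\subset\{0\}$. Under (SK), global existence and decay of small solutions are well understood \cite{Kaw,SK,HN,Yong,BHN,CBD}. The theory extends to systems whose damping weakens at high frequency \cite{UDK}, and to systems without the usual symmetric structure \cite{KOR,Sro}. In all of these works every nonzero frequency is damped.

Many systems of physical origin violate (SK). Beauchard and Zuazua \cite{BZ} showed, for linear relaxation systems on $\R^n$, that $\Sigma$ is either a null set or the whole space, and that solutions tend to zero in the first case. Nonlinear results without (SK) have relied on special structure, such as degeneracy of the undamped field \cite{Zeng,MN,QW} or a nonresonant nonlinearity \cite{BN}.

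A different mechanism has emerged in magnetohydrodynamics (MHD). Near a constant field $\tilde b$, the undamped frequencies form the plane $\tilde b\cdot\xi=0$. The integer lattice stays polynomially far from this plane if
\begin{equation}\label{dio}
|\tilde b\cdot k|\ge c|k|^{-r}\qquad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
For $r>n-1$, almost every $\tilde b$ has this property. Chen, Zhang and Zhou \cite{CZZ} used it to prove stability on $\T^3$. Their result was sharpened as follows.

\medskip
{\bf Theorem [Xie--Jiu--Liu, \cite{XJL}].} {\it Assume \eqref{dio} with $r>n-1$, and let $m>3(r+1)$. For the incompressible MHD equations on $\T^n$ with only viscosity or only magnetic diffusion, mean-zero perturbations of $(0,\tilde b)$ that are small in $H^m$ are global. They decay in $H^\alpha$ like $(1+t)^{-\frac{m-\alpha}{2(r+1)}}$ for $r+1\le\alpha\le m$.}
\medskip

Several compressible MHD models have also been treated under \eqref{dio}; see \cite{WZ,LXZ,QWXZ,QSWX} and their references. Each proof uses cancellations found for the system at hand. To our knowledge, no general nonlinear theorem is known when $\Sigma$ is a nontrivial null set. {\it This leads to four questions.}
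\begin{enumerate}[(i)]
\item Which systems \eqref{sys} are nonlinearly stable on a typical torus?
\item What replaces \eqref{dio} on a given torus?
\item What is the optimal rate of decay?
\item How much regularity is needed?
\end{enumerate}

Let $\Lambda=G\Z^n$, $G\in GL_n(\R)$, be a lattice. We write $\T_\Lambda=\R^n/2\pi G^{-T}\Z^n$ for the torus with frequencies in $\Lambda$, and $\|\cdot\|_s$ for its $H^s$ norm. ``Almost every'' lattice or torus refers to Lebesgue measure on $G$. The {\it relaxation time} of a frequency is
\begin{equation}\label{tau}
\tau(\xi)=\int_0^\infty\tr\big(\e^{tM(\xi)^*}\e^{tM(\xi)}\big)\dd t\in(0,\infty].
\end{equation}
It is infinite exactly on $\Sigma$. Off $\Sigma$ it is a rational function, obtained by solving a linear system (Lemma \ref{lyap}).

\medskip
\noindent{\bf Diophantine condition:} For $\kappa>0$, the lattice $\Lambda$ satisfies $(D_\kappa)$ if there is $C$ such that
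\[
\tau(k)\le C|k|^\kappa\qquad\text{for all }k\in\Lambda\setminus\{0\}.
\]
Let $\kappa(\Lambda)\in[0,\infty]$ be the infimum of such $\kappa$. We call $\Lambda$ {\it Diophantine} if $\kappa(\Lambda)<\infty$. We also define the {\it volume exponent}
\[
\kappa_*=\inf\big\{\kappa>0:\ \{\xi:|\xi|\ge1,\ \tau(\xi)>|\xi|^\kappa\}\text{ has finite Lebesgue measure}\big\}.
\]

Our first theorem describes the linearized system and the size of the set of Diophantine lattices.

\begin{theorem}\label{thm1}
Assume (H1).
\begin{enumerate}[(a)]
\item If $(D_\kappa)$ holds, then solutions of the linearized system with $\Pi\int V_0\dd x=0$ satisfy
\begin{equation}\label{decay}
\|V(t)\|_\alpha\le C(1+t)^{-\frac{m-\alpha}{\kappa}}\|V_0\|_m,\qquad0\le\alpha\le m .
\end{equation}
Conversely, if \eqref{decay} holds for all such solutions and one pair $\alpha<m$, then $(D_\kappa)$ holds.
\item If $\Sigma\ne\R^n$, then $\kappa_*\le2N^2(n+1)$, and $\kappa(\Lambda)=\kappa_*$ for almost every $\Lambda$.
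\item If $\Sigma$ contains none of the spheres $\{|\xi|=|k|\}$, $k\in\Lambda\setminus\{0\}$, then $O\Lambda$ is Diophantine for almost every rotation $O$.
\item If $G$ and the coefficients of $M$ have algebraic entries, then $\Lambda$ is Diophantine if and only if $\Lambda\cap\Sigma\subset\{0\}$.
\item If $\Sigma$ is unbounded, then the Diophantine lattices form a meagre set.
\end{enumerate}
\end{theorem}

The main theorem says that the nonlinear system behaves in exactly the same way.

\begin{theorem}\label{thm2}
Assume (H1)--(H3).
\begin{enumerate}[(a)]
\item Let $\Lambda$ satisfy $(D_\kappa)$, and let $m$ be an integer with
\[
m>\kappa+\frac n2+2 .
\]
There is $\varepsilon>0$ such that, for every admissible $V_0$ with $\|V_0\|_m\le\varepsilon$, the system \eqref{sys} has a unique global solution in $L^\infty(0,\infty;H^m)\cap C([0,\infty);H^{m-1})$. This solution satisfies \eqref{decay}. If $V_0$ is smooth, then $V$ is smooth and decays faster than any power of $t$ in every Sobolev norm.
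\item Conversely, let $\Lambda$ be any lattice, $m>\frac n2+2$ an integer, $0\le\alpha<m$ and $\kappa>0$. Suppose that all smooth admissible data in some ball of $H^m$ around $0$ have global smooth solutions satisfying \eqref{decay}, with a common constant. Then $(D_\kappa)$ holds.
\end{enumerate}
\end{theorem}

We call the state $0$ {\it polynomially stable} on $\T_\Lambda$ if the hypothesis of part (b) holds for some $m,\alpha,\kappa$. The two theorems answer questions (i)--(iii).

\begin{corollary}\label{cor}
Assume (H1)--(H3). The state $0$ is polynomially stable on $\T_\Lambda$ if and only if $\Lambda$ is Diophantine. Moreover, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Sigma\ne\R^n$, that is, at least one frequency is damped;
\item $0$ is polynomially stable on some torus;
\item $0$ is polynomially stable on almost every torus.
\end{enumerate}
If these hold, then on almost every torus, for all integers $m>\kappa_*+\frac n2+2$ and $0\le\alpha<m$, the supremum of the decay exponents from $H^m$ to $H^\alpha$ equals $(m-\alpha)/\kappa_*\in(0,\infty]$.
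\end{corollary}

For question (iv), consider the equation
\begin{equation}\label{burg}
\partial_tu+u\,\partial_1u=\partial_2^2u,\qquad n=2 .
\end{equation}
It satisfies (H1)--(H3) with $\pi(u)=u$, and $\tau(\xi)=1/(2\xi_2^2)$.

\begin{theorem}\label{thm3}
Let $\Lambda$ be any planar lattice and $1\le m<\kappa(\Lambda)+1$. There are smooth mean-zero data for \eqref{burg}, tending to $0$ in $H^m(\T_\Lambda)$, whose solutions either lose smoothness in finite time or satisfy $\sup_t\|u(t)\|_m\to\infty$.
\end{theorem}

\begin{remark}
Thus even Lyapunov stability can fail in every $H^m$ on every non-Diophantine torus. The index in Theorem \ref{thm2} cannot in general be lowered below $\kappa(\Lambda)+1$. We do not close the remaining gap of $\frac n2+1$ derivatives, and we do not claim to improve the indices known for particular MHD systems.
\end{remark}

\begin{remark}
Theorem \ref{thm2} needs no null condition and no degeneracy of the undamped waves. Its analogue on $\R^n$ is false. Indeed, if $u$ solves \eqref{burg} on $\R^2$ and is odd in $x_1$, then $w=-\partial_1u|_{x_1=0}$ solves $\partial_tw=\partial_2^2w+w^2$. By \cite{Fuj}, $w$ blows up for all nontrivial nonnegative data.
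\end{remark}

We give two applications. The first is an inviscid ideal gas in a rotating frame on $\T^3=\R^3/2\pi\Z^3$:
\begin{equation}\label{gas}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u+\Omega\times u)+\nabla(\rho\theta)=0,\\
&c_v\rho(\partial_t\theta+u\cdot\nabla\theta)+\rho\theta\dv u=\chi_1\Delta\theta-\chi_0(\theta-1).
\end{aligned}\right.
\end{equation}
Here $c_v>0$, $\Omega\in\R^3\setminus\{0\}$, $\chi_0,\chi_1\ge0$ and $\chi_0+\chi_1>0$. We put $\nu=0$ if $\chi_1=0$ (Newtonian cooling only) and $\nu=2$ otherwise. The data are normalized by
\begin{equation}\label{norm}
\begin{gathered}
\int(\rho_0-1)\dd x=0,\qquad\int\rho_0u_0\dd x=0,\\
\int\rho_0\big(c_v(\theta_0-1)+\tfrac12|u_0|^2\big)\dd x=0\quad\text{if }\chi_0=0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm4}
The state $(1,0,1)$ of \eqref{gas} is polynomially stable if and only if $\Omega$ satisfies \eqref{dio} for some $r$. In that case, for every integer $m>2r+\nu+\frac{15}2$, small $H^m$ perturbations satisfying \eqref{norm} are global, and
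\[
\|(\rho-1,u,\theta-1)(t)\|_\alpha\le C(1+t)^{-\frac{m-\alpha}{2r+4+\nu}}\|(\rho_0-1,u_0,\theta_0-1)\|_m,\qquad0\le\alpha\le m .
\]
For $\alpha<m$, this estimate holds only if $\Omega$ satisfies \eqref{dio} with the same $r$. For almost every $\Omega$, smallness in $H^{12+\nu}$ is sufficient.
\end{theorem}

\begin{remark}
For $\chi_1=0$, \eqref{gas} is a hyperbolic system in which only one of the five unknowns is damped. The undamped Euler equations form singularities \cite{Sid}, and the global result of \cite{STW} uses friction on the whole velocity. The direction of the axis matters. For $\Omega=e_3$ there are exact solutions
\[
\rho=1+\iota\cos x_2,\quad\theta=\theta_\iota,\quad u_1=-\theta_\iota\partial_2\log\rho,\quad u_2=0,\quad u_3=\iota\cos(x_1-tu_1),
\]
where $\theta_\iota=1$ if $\chi_0>0$, and otherwise the constant $\theta_\iota=1+O(\iota^2)$ is fixed by \eqref{norm}. Their gradients are unbounded in time for every small $\iota\neq0$.
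\end{remark}

The second application is the discrete Boltzmann equation, which motivated \cite{SK}:
\begin{equation}\label{dvm}
\partial_tF_i+v_i\cdot\nabla F_i=Q_i(F):=\sum_{j,i',j'}a_{ij}^{i'j'}(F_{i'}F_{j'}-F_iF_j),\qquad1\le i\le N .
\end{equation}
The velocities $v_i\in\R^n$ are distinct, and $a_{ij}^{i'j'}=a_{ji}^{i'j'}=a_{i'j'}^{ij}\ge0$. A {\it Maxwellian} is a constant vector $\bar F>0$ with $\bar F_i\bar F_j=\bar F_{i'}\bar F_{j'}$ whenever $a_{ij}^{i'j'}>0$. A {\it collision invariant} is a vector $\phi$ with $\phi_i+\phi_j=\phi_{i'}+\phi_{j'}$ for the same indices.

\begin{theorem}\label{thm5}
Assume that no $Q_i$ vanishes identically, and that $|(v_i-v_j)\cdot k|\ge c|k|^{-r}$ for all $i\ne j$ and $k\in\Lambda\setminus\{0\}$. Then, for every Maxwellian $\bar F$, Theorem \ref{thm2}(a) applies to $F-\bar F$ with $\kappa=2r$. The admissible data are those with $\int\phi\cdot(F_0-\bar F)\dd x=0$ for all collision invariants $\phi$.
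\end{theorem}

\begin{remark}
For each $r>n-1$, the arithmetic hypothesis holds on almost every torus. The hypothesis on $Q_i$ is necessary, since otherwise $F_i$ is freely transported. The theorem covers the plane Broadwell model, with velocities $\pm e_1,\pm e_2$, for which $\Sigma$ contains both coordinate axes.
\end{remark}

\noindent{\bf Methodology:} The scheme comes from \cite{XJL}. There, the energy is corrected by a cross term, and \eqref{dio} shows that the corrected energy is dissipated in a weaker norm. A frequency threshold that moves with time converts this loss of derivatives into the sharp rate, as long as a high norm stays bounded. The rate makes the Lipschitz norm integrable in time, and this in turn bounds the high norm. Moving thresholds go back to Schonbek \cite{Scho}. Trading regularity for decay is also central in \cite{DV}.

Three points allow us to run this scheme for every system at once.

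First, the cross term need not be guessed. We use the solution of the Lyapunov equation $M^*X+XM=-I$, whose trace is $\tau$. Frequency-wise functionals are familiar from \cite{Kaw,BZ}, but this one captures the true relaxation time up to a factor depending only on $N$. For example, the matrix $\left(\begin{smallmatrix}0&\ii\tilde b\cdot k\\ \ii\tilde b\cdot k&-|k|^2\end{smallmatrix}\right)$ of \cite{XJL} gives
\[
\tau(k)=\frac{2}{|k|^2}+\frac{|k|^2}{2(\tilde b\cdot k)^2},
\]
so that $(D_{2r+2})$ is exactly \eqref{dio}.

Second, $X/\tau$ is bounded but has no uniform smoothness in $\xi$, so commutator estimates are not available for it. We therefore use it only at the level of $L^2$. At that level the entire nonlinearity is bounded by $\|V\|_{W^{2,\infty}}\|V\|_{L^2}$, and no derivative is lost.

Third, $\tau$ is rational. One damped frequency therefore forces polynomial bounds on $\tau$ outside a set of finite measure. The geometry of numbers then identifies the exponent on almost every lattice.

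Section 2 collects the known results we use. Section 3 treats the linearized system, Section 4 the nonlinear one, and Section 5 the applications.

\section{Preliminaries}

Tori carry normalized measure, so $\|V\|_s^2=\sum_{k\in\Lambda}\br k^{2s}|\widehat V_k|^2$, where $\br k^2=1+|k|^2$. The following are the Moser inequalities; see \cite[Chapter 13]{Tay}.

\begin{lemma}\label{moser}
Let $m\ge1$ be an integer and $|\mu|\le m$. Then
\begin{gather*}
\|fg\|_m\le C\big(\|f\|_{L^\infty}\|g\|_m+\|g\|_{L^\infty}\|f\|_m\big),\\
\|[\partial^\mu,f]g\|_0\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{m-1}+\|g\|_{L^\infty}\|\nabla f\|_{m-1}\big).
\end{gather*}
If $\Phi$ is smooth on a closed ball around $0$ containing the range of $V$, then $\|\Phi(V)-\Phi(0)\|_m\le C\|V\|_m$.
\end{lemma}

Next is the Remez-type inequality of Brudnyi and Ganzburg \cite{BG}.

\begin{lemma}\label{remez}
Let $p\not\equiv0$ be a real polynomial of degree at most $d$ on $\R^n$, and let $\mathcal B$ be a ball. Then, for $\delta>0$,
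\[
\big|\{\xi\in\mathcal B:\ |p(\xi)|\le\delta\sup\nolimits_{\mathcal B}|p|\}\big|\le C_{n,d}\,\delta^{1/d}|\mathcal B| .
\]
\end{lemma}

The same bound holds on the unit sphere, with exponent $1/(2d)$, if $p$ does not vanish identically there. To see this, cover the sphere by two stereographic images of a ball. In each chart, $(1+|z|^2)^dp$ is a polynomial of degree at most $2d$. Its supremum is comparable to that of $p$ on the sphere, by equivalence of norms in finite dimension.

The last lemma combines Siegel's mean value theorem \cite{Sie}, for finite measure, with Schmidt's counting theorem \cite{Schm}, for infinite measure.

\begin{lemma}\label{lattice}
Let $n\ge2$ and let $S\subset\R^n$ be a Borel set. If $|S|<\infty$, then almost every lattice has finitely many points in $S$. If $|S|=\infty$, then almost every lattice has infinitely many points in $S$.
\end{lemma}

\section{Linear stability}

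\subsection{Integral representation of the Lyapunov matrix}

Since $M+M^*\le0$, each $\e^{tM(\xi)}$, $t\ge0$, is a contraction. For $\xi\notin\Sigma$ we set
\[
X(\xi)=\int_0^\infty\e^{tM(\xi)^*}\e^{tM(\xi)}\dd t .
\]
Then $\tau=\tr X$ and $0\le X\le\tau I$.

\begin{lemma}\label{lyap}
There is a real polynomial $P$ of degree at most $2N^2$ whose zero set is $\Sigma$. For $\xi\notin\Sigma$ we have $M^*X+XM=-I$, the function $\tau$ is rational, and
\begin{equation}\label{cramer}
\tau(\xi)\le C\frac{\br\xi^{2N^2}}{|P(\xi)|},\qquad\|\e^{tM(\xi)}\|^2\le2\e^{-t/(2\tau(\xi))}.
\end{equation}
For any $\xi$ and $t_0>0$,
\begin{equation}\label{half}
\|\e^{t_0M(\xi)}\|\le\tfrac12\quad\Longrightarrow\quad\tau(\xi)\le2Nt_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P(\xi)$ be the determinant of the map $Z\mapsto M(\xi)^*Z+ZM(\xi)$ on $\C^{N\times N}$. The entries of this map are polynomials of degree at most $2$ in $\xi$. If $\lambda_j$ are the eigenvalues of $M(\xi)$, then $P=\prod_{i,j}(\bar\lambda_i+\lambda_j)$, which is real. All $\re\lambda_j$ are nonpositive, so $P(\xi)=0$ exactly when one of them vanishes.

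For $\xi\notin\Sigma$, integrating the derivative of $\e^{tM^*}\e^{tM}$ gives the Lyapunov equation. Cramer's rule then gives rationality and the first bound in \eqref{cramer}.

For $w(t)=\e^{tM}w_0$, put $\Phi=|w|^2+\tau^{-1}\br{Xw,w}$. Then $|w|^2\le\Phi\le2|w|^2$ and $\Phi'\le-\tau^{-1}|w|^2\le-\Phi/(2\tau)$. This is the second bound.

Finally, the hypothesis of \eqref{half} gives $\|\e^{tM}\|\le2^{-j}$ for $t\ge jt_0$. Hence $\tau\le Nt_0\sum_{j\ge0}4^{-j}\le2Nt_0$.
\end{proof}

The zero frequency needs a separate definition. If $M(0)w=\ii\omega w$ with $\omega\in\R$, then $\br{(M(0)+M(0)^*)w,w}=0$, and so $M(0)^*w=-\ii\omega w$. Therefore $\Pi$ commutes with $M(0)$, and $\e^{tM(0)}$ decays exponentially on $Y^\perp$. We set
\[
X_0=\int_0^\infty\e^{tM(0)^*}(I-\Pi)\e^{tM(0)}\dd t,\qquad\tau_0=1+\tr X_0,
\]
so that
\begin{equation}\label{zero}
M(0)^*X_0+X_0M(0)=-(I-\Pi).
\end{equation}
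For $k\in\Lambda\setminus\{0\}$ we write $X_k=X(k)$ and $\tau_k=\tau(k)$. Under $(D_\kappa)$ there is $C_0$ with
\begin{equation}\label{C0}
\tau_k\le C_0\br k^\kappa\qquad\text{for all }k\in\Lambda .
\end{equation}

\subsection{Spectral analysis}

In examples it is easiest to estimate $\tau$ through the resolvent. The next lemma is the usual Gearhart--Pr\"uss argument \cite{Pru}.

\begin{lemma}\label{res}
If $\psi>0$ and $|(\ii\omega-M(\xi))w|\ge\psi|w|$ for all $\omega\in\R$ and $w\in\C^N$, then $\tau(\xi)\le2N/\psi$. For every eigenvalue $\lambda$ of $M(\xi)$, one has $\tau(\xi)\ge1/(2|\re\lambda|)$.
\end{lemma}

\begin{proof}
The first hypothesis implies $\xi\notin\Sigma$. Let $R(z)=(z-M)^{-1}$. The resolvent identity $R(\ii\omega)=(I+\psi R(\ii\omega))R(\psi+\ii\omega)$ gives $|R(\ii\omega)w|\le2|R(\psi+\ii\omega)w|$. By Plancherel's theorem in time,
\[
\int_0^\infty|\e^{tM}w|^2\dd t\le4\int_0^\infty\e^{-2\psi t}|\e^{tM}w|^2\dd t\le\frac2\psi|w|^2 .
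\]
Summing over an orthonormal basis proves the first claim. For the second, take a unit eigenvector as one element of the basis.
\end{proof}

\subsection{Proofs for the linear stability results}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) For $k\ne0$, \eqref{cramer} and \eqref{C0} give
\[
\|\e^{tM(k)}\|\le\sqrt2\,\e^{-t/(4C_0\br k^\kappa)}\le C\br k^{m-\alpha}(1+t)^{-\frac{m-\alpha}\kappa}.
\]
The mean lies in $Y^\perp$ and decays exponentially. This proves \eqref{decay}.

Conversely, applying \eqref{decay} to $V_0=\re(w\e^{\ii k\cdot x})$ with $k\neq0$ gives
\begin{equation}\label{mode}
\|\e^{tM(k)}\|\le C\br k^{m-\alpha}(1+t)^{-\frac{m-\alpha}\kappa},
\end{equation}
with $C$ independent of $k$ and $t$. The right side is at most $\frac12$ at $t_0=C'\br k^\kappa$ if $C'$ is large. So \eqref{half} yields $(D_\kappa)$.

(b) Put $d=2N^2$ and $S_\kappa=\{|\xi|\ge1:\tau(\xi)>|\xi|^\kappa\}$. Since $P\not\equiv0$, the supremum of $|P|$ on $\{|\xi|\le2R\}$ is bounded below for $R\ge1$. By \eqref{cramer}, $|P|\le CR^{d-\kappa}$ on $S_\kappa\cap\{R\le|\xi|\le2R\}$. By Lemma \ref{remez}, this set has measure at most $CR^{n+1-\kappa/d}$. The sum over dyadic $R$ converges if $\kappa>d(n+1)$, so $\kappa_*\le d(n+1)$.

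The set $\Sigma$ is null. Hence almost every $G$ satisfies $Gk\notin\Sigma$ for all $k\in\Z^n\setminus\{0\}$. Now apply Lemma \ref{lattice} to $S_\kappa$ for every rational $\kappa>0$. If $\kappa>\kappa_*$, almost every lattice meets $S_\kappa$ in a finite set, and so satisfies $(D_\kappa)$. If $\kappa<\kappa_*$, almost every lattice meets $S_\kappa$ in an infinite set, and so violates $(D_{\kappa'})$ for every $\kappa'<\kappa$. Thus $\kappa(\Lambda)=\kappa_*$ almost everywhere.

(c) The function $f(\varrho)=\int_{|\omega|=1}P(\varrho\omega)^2\dd\omega$ is a polynomial that is positive at each $\varrho=|k|$, $k\in\Lambda\setminus\{0\}$. It is therefore bounded below on this discrete set. The spherical form of Lemma \ref{remez} shows that the rotations with $|P(Ok)|\le|k|^{-a}$ have Haar measure at most $C|k|^{-a/(2d)}$. This is summable over $\Lambda\setminus\{0\}$ if $a>2dn$. Also, for almost every $O$, none of the numbers $P(Ok)$ vanishes. The Borel--Cantelli lemma and \eqref{cramer} now give the claim.

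(d) Necessity is clear. For sufficiency, a fixed integer multiple of $k\mapsto P(Gk)$ is a polynomial whose coefficients are algebraic integers in a number field, of degree $D$ say. Its value at $k\in\Z^n\setminus\{0\}$ is a nonzero algebraic integer whose conjugates are all $O(|k|^d)$. The norm of this integer has modulus at least $1$, so $|P(Gk)|\ge c|k|^{-d(D-1)}$. We conclude by \eqref{cramer}.

(e) By Fatou's lemma, $\tau$ is lower semicontinuous. Hence the sets
\[
\mathcal G_j=\{G:\ \tau(Gk)\le j|k|^j\text{ for all }k\in\Z^n\setminus\{0\}\},\qquad j\ge1,
\]
are closed in $GL_n(\R)$. Their union is the Diophantine set. Given $G$, choose $\xi_l\in\Sigma$ with $|\xi_l|\to\infty$, and $k_l\in\Z^n$ with $|Gk_l-\xi_l|\le C$. The matrices $G_l=G+(\xi_l-Gk_l)k_l^T/|k_l|^2$ tend to $G$ and satisfy $G_lk_l\in\Sigma$. So each $\mathcal G_j$ has empty interior.
\end{proof}

\section{Nonlinear stability}

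\subsection{A priori estimates}

We write $\varpi(t)=\|V(t)\|_{W^{2,\infty}}$. Fix $\delta_0\in(0,1)$ so small that, for $|V|\le2\delta_0$, all coefficients are smooth, $\frac12I\le A^0(V)\le2I$, and $|B(V)-B(0)|\le c_0/2$. By (H1), (H2) and Plancherel's theorem, every $U\in H^1$ then satisfies
\begin{equation}\label{gard}
\br{B(V)\Gamma U,\Gamma U}_{L^2}\ge\frac{c_0}2\|\Gamma U\|_0^2,\qquad\|\nabla\Xi^TU\|_0\le C\|\Gamma U\|_0 .
\end{equation}
The first estimate controls the high norms.

\begin{lemma}\label{high}
Let $V$ be a smooth solution with $\varpi\le\delta_0$ on $[0,T]$. For every integer $m\ge1$ and $t\le T$,
\[
\|V(t)\|_m\le C_m\|V_0\|_m\exp\Big(C_m\int_0^t\varpi\dd t'\Big).
\]
\end{lemma}

\begin{proof}
Put $S=(A^0)^{-1}$, $\mathcal D=\|\Gamma V\|_m$ and $W=h-\Gamma^*(B\Gamma V)$. The equation reads
\[
\partial_tV+\sum_jSA^j\partial_jV=Sq+SW .
\]
From this and Lemma \ref{moser},
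\[
\|W\|_{L^\infty}+\|\partial_tV\|_{L^\infty}\le C\varpi,\qquad\|W\|_{m-1}\le C(\mathcal D+\varpi\|V\|_m).
\]
For $|\mu|\le m$ let $V_\mu=\partial^\mu V$. Applying $A^0\partial^\mu$ to the equation, we find
\begin{equation}\label{Vmu}
A^0\partial_tV_\mu+\sum_jA^j\partial_jV_\mu=q'(0)V_\mu+\partial^\mu W+R_\mu,
\end{equation}
where
\[
R_\mu=-\sum_jA^0[\partial^\mu,SA^j]\partial_jV+A^0[\partial^\mu,S]W+(A^0-I)q'(0)V_\mu+A^0\partial^\mu\big(Sq-q'(0)V\big).
\]
Since $Sq-q'(0)V=O(|V|^2)$, Lemma \ref{moser} gives $\|R_\mu\|_0\le C\varpi(\|V\|_m+\mathcal D)$.

Next,
\[
\br{\partial^\mu W,V_\mu}_{L^2}=-\br{B\Gamma V_\mu,\Gamma V_\mu}_{L^2}-\br{[\partial^\mu,B]\Gamma V,\Gamma V_\mu}_{L^2}+\br{\partial^\mu h,V_\mu}_{L^2}.
\]
By Lemma \ref{moser} again,
\begin{gather*}
\|[\partial^\mu,B]\Gamma V\|_0+\|h_2[\nabla V,\nabla V]\|_{m-1}\le C\varpi\|V\|_m,\\
\|h_1[\Gamma V,\Gamma V]\|_m\le C\varpi(\mathcal D+\|V\|_m).
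\end{gather*}
In the term containing $h_2$, when $\mu\ne0$, we move one derivative onto $\Xi^TV_\mu$ and use \eqref{gard}. Altogether,
\[
\br{\partial^\mu W,V_\mu}_{L^2}\le-\frac{c_0}2\|\Gamma V_\mu\|_0^2+C\varpi\|V\|_m(\|V\|_m+\mathcal D).
\]

Now pair \eqref{Vmu} with $V_\mu$ and sum over $\mu$. We use the symmetry of the $A^j$, the sign of $q'(0)$, and $|\partial_tA^0|+\sum_j|\partial_jA^j|\le C\varpi$. The energy $E=\sum_\mu\br{A^0V_\mu,V_\mu}_{L^2}$, which is comparable to $\|V\|_m^2$, satisfies
\[
E'+c\mathcal D^2\le C\varpi\|V\|_m(\|V\|_m+\mathcal D).
\]
Young's inequality gives $E'\le C\varpi E$, and the lemma follows.
\end{proof}

\begin{lemma}\label{local}
Smooth data with $\varpi(0)<\delta_0$ generate a smooth solution, which can be continued as long as $\varpi$ stays bounded away from $\delta_0$. Solutions in $L^\infty_tH^m$, $m>\frac n2+2$, with $\varpi\le\delta_0$ are unique.
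\end{lemma}

\begin{proof}
Replace $(\Gamma,B)$ by $((\Gamma,\sqrt\epsilon\nabla),\operatorname{diag}(B,I))$ in the second order term, with $0<\epsilon\le1$. The new system is parabolic in the sense of Petrowsky. It therefore has a smooth local solution, which persists while its Sobolev norms stay bounded \cite[Chapter 15]{Tay}. It satisfies (H1) and (H2) with constants independent of $\epsilon$.

While $\varpi\le\delta_0$, Lemma \ref{high} bounds all Sobolev norms uniformly in $\epsilon$, and hence also $\|\partial_tV\|_{W^{2,\infty}}$. So $\varpi<\delta_0$ on a time interval independent of $\epsilon$, and the Arzel\`a--Ascoli theorem gives a smooth solution of \eqref{sys}. If $\varpi\le\delta_1<\delta_0$ on a finite interval $[0,T)$, then Lemma \ref{high} extends the solution smoothly to $t=T$, and we can restart it there.

For uniqueness, let $U=V-\widetilde V$ be the difference of two solutions. Both lie in $L^\infty_tW^{2,\infty}$ and have bounded time derivatives. Hence
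\[
A^0(V)\partial_tU+\sum_jA^j(V)\partial_jU+\Gamma^*(B(V)\Gamma U)=b_1U+b_2\Gamma U+\Gamma^*(b_3U)+\Xi\,b_4\nabla U,
\]
where all $b_i$ are bounded and $b_4$ is Lipschitz in $x$. Pair this with $U$, integrate the last two terms by parts, and use \eqref{gard}. This gives $\frac{\mathrm d}{\mathrm dt}\br{A^0U,U}_{L^2}\le C\|U\|_0^2$, so $U=0$.
\end{proof}

The next bound is the reason that no derivative is lost in the decay estimate.

\begin{lemma}\label{nonlin}
Write \eqref{sys} as $\partial_t\widehat V_k=M(k)\widehat V_k+\widehat{\mathcal N}_k$. If $\varpi\le\delta_0$, then $\|\mathcal N\|_0\le C\varpi\|V\|_0$.
\end{lemma}

\begin{proof}
Pointwise, $|\mathcal N|\le C\varpi|V|+C|\nabla V|^2$. An integration by parts gives
\[
\int|\nabla V|^4\dd x\le C\int|V||\nabla^2V||\nabla V|^2\dd x\le C\varpi\|V\|_0\|\nabla V\|_{L^4}^2 .
\]
Hence $\|\nabla V\|_{L^4}^2\le C\varpi\|V\|_0$.
\end{proof}

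\subsection{Proofs for the nonlinear stability results}

We now carry out the frequency splitting of \cite{XJL} with the Lyapunov matrix.

\begin{lemma}\label{low}
Assume $(D_\kappa)$. Let $V$ be a smooth solution on $[0,T]$ with admissible data, and suppose that $\varpi\le\delta_0$ and $\int_0^T\varpi\dd t\le1$. Then \eqref{decay} holds on $[0,T]$ for every integer $m\ge1$, with a constant independent of $T$ and $V$.
\end{lemma}

\begin{proof}
Lemma \ref{high} gives $\|V(t)\|_m\le C\|V_0\|_m$. Define
\[
\mathcal F(t)=\sum_{k\in\Lambda}\Big(|\widehat V_k|^2+\frac1{\tau_k}\br{X_k\widehat V_k,\widehat V_k}\Big),\qquad\text{so that}\quad\|V\|_0^2\le\mathcal F\le2\|V\|_0^2 .
\]
By $M+M^*\le0$, the Lyapunov equation and \eqref{zero},
\[
\mathcal F'\le-\sum_{k\in\Lambda}\frac{|\widehat V_k|^2}{\tau_k}+\Big|\Pi\int V\dd x\Big|^2+4\|V\|_0\|\mathcal N\|_0 .
\]
By (H3),
\[
\Big|\Pi\int V\dd x\Big|=\Big|\int(\Pi V-\pi(V))\dd x\Big|\le C\varpi\|V\|_0 .
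\]
Together with Lemma \ref{nonlin}, this gives
\begin{equation}\label{F}
\mathcal F'\le-\sum_{k\in\Lambda}\frac{|\widehat V_k|^2}{\tau_k}+C_1\varpi\mathcal F .
\end{equation}

Let $\Theta>0$. By \eqref{C0}, $\tau_k>\Theta$ implies $\br k>(\Theta/C_0)^{1/\kappa}$. Therefore
\[
\sum_k\frac{|\widehat V_k|^2}{\tau_k}\ge\frac1\Theta\Big(\|V\|_0^2-\sum_{\tau_k>\Theta}|\widehat V_k|^2\Big)\ge\frac{\mathcal F}{2\Theta}-\frac1\Theta\Big(\frac{C_0}\Theta\Big)^{2m/\kappa}\|V\|_m^2 .
\]
Choose $j=1+2m/\kappa$ and $\Theta=(1+t)/(2j)$. Then \eqref{F} becomes
\[
\mathcal F'+\frac j{1+t}\mathcal F\le C_1\varpi\mathcal F+C(1+t)^{-j}\|V_0\|_m^2 .
\]
Multiply by $(1+t)^j\exp(-C_1\int_0^t\varpi)$ and integrate. We obtain $(1+t)^j\mathcal F(t)\le C(1+t)\|V_0\|_m^2$, which is \eqref{decay} for $\alpha=0$. Interpolation with the $H^m$ bound gives the other values of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
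(a) Assume first that $V_0$ is smooth. Choose $s$ with $\frac n2+2<s<m-\kappa$. Let $T^*$ be the supremum of the times $T$ such that the smooth solution exists on $[0,T]$ with $\varpi\le\delta_0/2$ and $\int_0^T\varpi\dd t\le1$. For small $\varepsilon$, Lemma \ref{local} shows that $T^*>0$. On $[0,T^*)$, Lemma \ref{low} and Sobolev embedding give
\[
\varpi(t)\le C\|V(t)\|_s\le C\varepsilon(1+t)^{-\frac{m-s}\kappa},\qquad\text{where}\quad\frac{m-s}\kappa>1 .
\]
If $\varepsilon$ is small, then $\varpi\le\delta_0/4$ and $\int_0^{T^*}\varpi\dd t\le\frac12$. By Lemma \ref{local} and continuity, $T^*=\infty$. Lemma \ref{low} now applies on $[0,\infty)$ with every integer in place of $m$. This proves (a) for smooth data.

For $V_0\in H^m$, take smooth $U_l\to V_0$ in $H^m$. The map $y\mapsto\int\pi(U_l+y)\dd x$ on $Y$ has derivative close to the identity near $y=0$, and its value at $0$ tends to $0$. Hence there are constants $y_l\to0$ in $Y$ such that $U_l+y_l$ is admissible. After halving $\varepsilon$, the corresponding solutions are bounded in $L^\infty_tH^m$, and their time derivatives are bounded in $L^\infty_tH^{m-2}$. A subsequence converges in $C_{\rm loc}([0,\infty);H^{s'})$ for every $s'<m$. The limit solves \eqref{sys} and satisfies \eqref{decay}. For any solution in the stated class, $\varpi$ is continuous by interpolation. So uniqueness follows from Lemma \ref{local}.

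(b) Fix $k\in\Lambda\setminus\{0\}$, a unit vector $w\in\C^N$ and a time $t$. By the implicit function theorem there is $y_\iota=O(\iota^2)$ in $Y$ such that
\[
V_0^\iota=\iota\re(w\e^{\ii k\cdot x})+y_\iota
\]
is admissible. By Lemmas \ref{high} and \ref{local}, the solution is $O(\iota)$ in $H^m$ on $[0,t]$ as $\iota\to0$. Duhamel's formula and Lemma \ref{nonlin} give
\[
\widehat V^\iota_k(t)=\tfrac\iota2\,\e^{tM(k)}w+O(\iota^2).
\]
Insert this in \eqref{decay}, divide by $\iota$ and let $\iota\to0$. We obtain \eqref{mode} with a constant independent of $k$ and $t$. As in the proof of Theorem \ref{thm1}(a), this implies $(D_\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is Theorem \ref{thm2}. Theorem \ref{thm1}(b) then gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is trivial. A Diophantine lattice contains points outside $\Sigma$, so (2)$\Rightarrow$(1). For the exponent, let $\kappa(\Lambda)=\kappa_*$. Theorem \ref{thm2}(a) applies for all $\kappa$ slightly above $\kappa_*$, and Theorem \ref{thm2}(b) excludes all $\kappa<\kappa_*$.
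\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $k\in\Lambda$ with $k_1>0$, and take $u_0=\iota\sin(k\cdot x)$. The solution is $u=\iota\psi(\iota k_1t,k\cdot x)$, where $\psi(s,y)$ is $2\pi$-periodic in $y$ and
\[
\partial_s\psi+\psi\partial_y\psi=\epsilon\,\partial_y^2\psi,\qquad\psi(0,y)=\sin y,\qquad\epsilon=\frac{k_2^2}{\iota k_1}.
\]
If some nonzero $k\in\Lambda$ has $k_2=0$, then $\epsilon=0$, and a shock forms for every $\iota>0$.

Otherwise $\epsilon>0$. The maximum principle for $\partial_y\psi$ gives $\partial_y\psi\le1/s$. As $\psi$ has mean zero, $|\psi|\le2\pi/s$. The energy identity on $[0,4\pi]$ then gives
\[
2\epsilon\int_0^{4\pi}\|\partial_y\psi\|_0^2\dd s\ge\frac12-\frac14 .
\]
Hence $\sup_t\|u\|_m\ge c\,\iota|k|^m\epsilon^{-1/2}$.

Choose $\kappa'$ with $m-1<\kappa'<\kappa(\Lambda)$. Since $(D_{\kappa'})$ fails, there is a sequence $|k|\to\infty$ with $k_2^2\le|k|^{-\kappa'}$, and we may assume $k_1\ge|k|/2$. Take $\iota=|k|^{-m-\delta}$ with $0<3\delta<\kappa'+1-m$. Then $\|u_0\|_m\le C|k|^{-\delta}\to0$, while
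\[
\sup_t\|u\|_m\ge c|k|^{(\kappa'+1-m-3\delta)/2}\to\infty .\qedhere
\]
\end{proof}

\section{Applications}

\subsection{The rotating gas}

Let $\gamma=c_v^{-1/2}$ and $V=(\sigma,u,\vartheta)=(\rho-1,u,(\theta-1)/\gamma)$. Multiply the first equation of \eqref{gas} by $\theta/\rho$ and the third by $\gamma/\theta$. Using $\theta^{-1}\Delta\theta=\dv(\theta^{-1}\nabla\theta)+\theta^{-2}|\nabla\theta|^2$, we obtain a system \eqref{sys} with
\[
A^0=\operatorname{diag}(\theta/\rho,\ \rho I_3,\ \rho/\theta),\qquad\Gamma V=\sqrt{\chi_1}\,\nabla\vartheta,\qquad B=\gamma^2\theta^{-1}I_3,\qquad h_2=0 .
\]
It satisfies (H1) and (H2).

Mass is conserved, and $\frac{\mathrm d}{\mathrm dt}\int\rho u\dd x=-\Omega\times\int\rho u\dd x$. The total energy is conserved when $\chi_0=0$. So (H3) holds with
\[
\pi=\begin{cases}(\rho-1,\ \rho u,\ 0),&\chi_0>0,\\ \big(\rho-1,\ \rho u,\ \rho\vartheta+\frac\gamma2\rho|u|^2\big),&\chi_0=0,\end{cases}
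\]
and admissibility is \eqref{norm}.

For $\varrho=|\xi|\ge1$, put
\[
\Omega_1=\frac{\Omega\cdot\xi}\varrho,\qquad\Omega_2=\frac{|\Omega\times\xi|}\varrho,\qquad d=\gamma^2(\chi_0+\chi_1\varrho^2).
\]
Then $d$ is comparable to $\varrho^\nu$, and in particular $c\le d\le C\varrho^2$. Use a positively oriented orthonormal frame in which $\xi=(\varrho,0,0)$ and $\Omega=(\Omega_1,\Omega_2,0)$. The equation $(\lambda-M(\xi))w=f$ reads
\begin{align}
\lambda\sigma+\ii\varrho u_1&=f_0,\label{g0}\\
\lambda u_1+\ii\varrho(\sigma+\gamma\vartheta)+\Omega_2u_3&=f_1,\label{g1}\\
\lambda u_2-\Omega_1u_3&=f_2,\label{g2}\\
\lambda u_3+\Omega_1u_2-\Omega_2u_1&=f_3,\label{g3}\\
(\lambda+d)\vartheta+\ii\gamma\varrho u_1&=f_4 .\label{g4}
\end{align}

\begin{lemma}\label{gastau}
For $\varrho\ge1$ one has $\tau(\xi)\le C\varrho^2d/(\Omega_1\Omega_2)^2$. For all large $\varrho$ one has $\tau(\xi)\ge c\varrho^2d/(\Omega_1\Omega_2)^2$. Moreover, $\xi\in\Sigma$ whenever $\Omega_1=0$.
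\end{lemma}

\begin{proof}
{\it Upper bound.} We may assume $\Omega_1\Omega_2\ne0$. Let $\lambda=\ii\omega$, $|w|=1$ and $\delta=|f|^{1/2}$. By Lemma \ref{res}, it suffices to prove
\begin{equation}\label{goal}
1\le C\frac{\varrho\sqrt d}{|\Omega_1|\Omega_2}\,\delta .
\end{equation}
Since $|\Omega_1|,\Omega_2\le|\Omega|$, this holds whenever $1\le C\delta$. So assume $\delta\le1$, and hence $|f|\le\delta$. The real and imaginary parts of $\br{f,w}$ give
\[
|\vartheta|\le\delta/\sqrt d,\qquad|\omega|\le C\varrho .
\]
Then \eqref{g4} gives $|u_1|\le C\delta$. The $2\times2$ matrix acting on $(u_2,u_3)$ in \eqref{g2}--\eqref{g3} has singular values $|\omega\pm\Omega_1|$. If $|\omega|\ge2|\Omega|$ or $|\omega|\le|\Omega_1|/2$, it follows that $|u_2|+|u_3|\le C\delta/|\Omega_1|$.

It remains to consider $|\Omega_1|/2\le|\omega|\le2|\Omega|$. Here \eqref{g4} gives $\varrho|u_1|\le C\sqrt d\,\delta$, so \eqref{g0} gives $|\omega||\sigma|\le C\sqrt d\,\delta$. By \eqref{g1}, $\Omega_2|u_3|\le\varrho|\sigma|+C\varrho\delta$. Therefore
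\[
|u_3|\le C\frac{\varrho\sqrt d}{|\Omega_1|\Omega_2}\,\delta,\qquad|u_2|\le2|u_3|+\frac{2\delta}{|\Omega_1|},
\]
where the second bound comes from \eqref{g2}.

In all cases, \eqref{g1} gives $|\sigma|\le C(|u_3|+\delta)$. Adding the bounds on the five components of $w$ proves \eqref{goal}.

{\it Lower bound.} The characteristic polynomial of $M(\xi)$ is
\[
p(\lambda)=(\lambda^2+\Omega_1^2)\big[(\lambda^2+\varrho^2)(\lambda+d)+\gamma^2\varrho^2\lambda\big]+\Omega_2^2\lambda^2(\lambda+d).
\]
If $\Omega_1=0$, then $p(0)=0$ and $\xi\in\Sigma$. Otherwise, uniformly for $|z|\le2$,
\[
\frac{p(\Omega_1z)}{\Omega_1^2\varrho^2d}=(z^2+1)\Big(1+\frac{(1+\gamma^2)\Omega_1z}d\Big)+O(\varrho^{-2}).
\]
Fix $r_0\in(0,\frac12)$ with $(1+\gamma^2)|\Omega|r_0\le\frac12\inf_{\varrho\ge1}d$. On the disc $|z-\ii|\le r_0$, the second factor has real part at least $\frac12$. For large $\varrho$, Rouch\'e's theorem gives an eigenvalue $\lambda=\Omega_1z$ with $z$ in this disc. It satisfies
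\[
|\lambda|\le2|\Omega_1|,\qquad\frac d2\le|\lambda+d|\le Cd,\qquad|d+(1+\gamma^2)\lambda|\ge\frac d2 .
\]
For a unit eigenvector, \eqref{g0} and \eqref{g4} with $f=0$ give
\[
u_1=\frac{\ii\lambda\sigma}\varrho,\qquad\vartheta=\frac{\gamma\lambda\sigma}{\lambda+d},\qquad\sigma+\gamma\vartheta=\frac{d+(1+\gamma^2)\lambda}{\lambda+d}\,\sigma .
\]
Then \eqref{g1} yields $|\sigma|\le C\Omega_2/\varrho$ for large $\varrho$. Consequently
\[
|\re\lambda|=d|\vartheta|^2\le C\frac{(\Omega_1\Omega_2)^2}{\varrho^2d},
\]
and Lemma \ref{res} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We show that $\Z^3$ satisfies $(D_{2r+4+\nu})$ if and only if $\Omega$ satisfies \eqref{dio}.

Assume \eqref{dio}. For $k\ne0$, choose $j$ with $k\times e_j\ne0$. Then
\[
|\Omega\times k|\ge|\Omega\cdot(k\times e_j)|\ge c|k|^{-r}.
\]
Thus $|\Omega_1|$ and $\Omega_2$ are both at least $c|k|^{-r-1}$, and one of them is at least $|\Omega|/\sqrt2$. Lemma \ref{gastau} gives $\tau(k)\le C|k|^{2r+4+\nu}$.

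Conversely, assume this bound. Lemma \ref{gastau} shows that $\Omega\cdot k\ne0$ for all $k\ne0$. For large $|k|$ it also gives $|k|^{4+\nu}(\Omega\cdot k)^{-2}\le C|k|^{2r+4+\nu}$. This is \eqref{dio}.

The theorem now follows from Theorem \ref{thm2}. For almost every $\Omega$, condition \eqref{dio} holds with some $r<\frac94$, and then $2r+\nu+\frac{15}2<12+\nu$.
\end{proof}

\subsection{The discrete Boltzmann equation}

\begin{proof}[Proof of Theorem \ref{thm5}]
For $\phi\in\R^N$, write $[\phi]=\phi_i+\phi_j-\phi_{i'}-\phi_{j'}$. The symmetries of the coefficients give
\begin{equation}\label{weak}
\phi\cdot Q(F)=\frac14\sum a_{ij}^{i'j'}[\phi]\,(F_{i'}F_{j'}-F_iF_j).
\end{equation}
Put $F_i=\bar F_i+\bar F_i^{1/2}V_i$. Then \eqref{dvm} takes the form \eqref{sys} with $A^0=I$, diagonal $A^j$, $\Gamma=0$ and $h=0$. By \eqref{weak}, $L=-q'(0)$ is symmetric and
\[
\br{LV,V}=\frac14\sum a_{ij}^{i'j'}\bar F_i\bar F_j\,[\phi]^2,\qquad\phi_i=\bar F_i^{-1/2}V_i .
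\]
So $L\ge0$, and $Y=\ker L$ corresponds to the collision invariants. By \eqref{weak}, $\Pi q(V)=0$ for all $V$. Hence (H1)--(H3) hold with $\pi(V)=\Pi V$. If $Le_i=0$, then $e_i$ is a collision invariant, and $Q_i\equiv0$ by \eqref{weak}. Therefore $Le_i\ne0$ for every $i$.

Fix $k\in\Lambda\setminus\{0\}$, and let $g$ be the minimum of $1$ and the numbers $|(v_i-v_j)\cdot k|$, $i\ne j$. Let $|w|=1$ and $f=(\ii\omega-M(k))w$, that is,
\[
f_j=\ii(\omega+v_j\cdot k)w_j+(Lw)_j .
\]
Suppose that $\delta=|f|^{1/2}\le1$. From $\br{Lw,w}\le|f|$ we get $|Lw|\le C\delta$. There is an index $i$ such that $|\omega+v_j\cdot k|\ge g/2$ for all $j\ne i$, and for these $j$ we have $|w_j|\le C\delta/g$. Then
\[
|w_i||Le_i|\le|Lw|+C\sum_{j\ne i}|w_j|\le C\delta/g .
\]
Hence $|f|\ge cg^2$, and this is trivially true also when $\delta>1$. Lemma \ref{res} gives $\tau(k)\le Cg^{-2}\le C|k|^{2r}$. Thus $(D_{2r})$ holds, and Theorem \ref{thm2}(a) applies.
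\end{proof}

\end{document}
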